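\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\HFK}{\widehat{HFK}}
\newcommand{\CFK}{\mathcal{CFK}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pf}{\noindent{\bf Proof:}\ }
\newcommand{\step}[1]{\smallskip\noindent{\bf \##1:}\ }
\newcommand{\done}{\ $\Diamond$\medskip}

\begin{document}
\title{On the knot Floer complex of the axis of an alternating link}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\noindent Let $\mathbb{A}$ be a round annulus in the plane, let $\LL$ be a link in $\mathbb{A}\times I\subset S^3$, and let $B$ be the axis of this solid torus. Write $Y$ for the double cover of $S^3$ branched over $\LL$, and $\tB\subset Y$ for the pre-image of $B$. If $\LL$ meets a spanning disc for $B$ in an odd number of points (the \emph{odd case}), then $\tB$ is a knot. In the \emph{even case} it has two components. It is always null-homologous, and it is the binding of an open book when $\LL$ is a braid. We assume from now on that $\LL$ has a connected alternating diagram in $\mathbb{A}$. Then $Y$ is an $L$-space \cite{Doub}, and we ask for the knot Floer complex of $\tB$ in each $Spin^c$ structure $\s$.

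L. Roberts studied the odd case in \cite{Rob1,Rob2}. The main theorem of \cite{Rob2} says that the $\Z/2\Z$-graded groups $\HFK(Y,\tB,\s)$ are determined by a Turaev torsion, and that $\tau(\tB,\s)=0$. This leaves open the Maslov grading, and hence the complex, and it gives no closed form for the torsion. In one example Roberts observes that every $Spin^c$ structure contributes the Alexander polynomial of an alternating knot in $S^3$. J. Baldwin \cite{Bald} later found the complex for genus one fibered knots in $L$-spaces, which covers braids on three strands. In the even case the spectral sequence of \cite{GW} bounds the rank, but we know of no general computation.

We determine the complex in both cases. Let $\F=\Z/2\Z$, and let $\CFK$ be the knot Floer complex over $\F[U,V]$, with $U$ counting the $w$ basepoints and $V$ the $z$ basepoints. For a knot it is equivalent to $CFK^\infty$. It has Maslov gradings $\gr_w,\gr_z$, and we put $A=\frac12(\gr_w-\gr_z)$ and $\delta=\frac12(\gr_w+\gr_z)$. Write $d(\s)$ for the correction term. A two-component link carries two basepoints on each component, and is graded so that the homology computed with the $w$'s alone, or the $z$'s alone, lies in degrees $d(\s)\pm\frac12$.

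\begin{thm}\label{thm:main}
Let $\LL$ have a connected alternating diagram in $\mathbb{A}$. There is a bijection $\s\mapsto\cO(\s)$ from $Spin^c(Y)$ to the reversal classes of orientations of the Tait graph such that
$$
\CFK(Y,\tB,\s)\ \simeq\ \CFK(S^3,K_{\s})[d(\s)].
$$
Here $K_\s$ is the two-bridge link, unknot or two-component unlink attached to $\cO(\s)$ in section 2, and the bracket raises both Maslov gradings by $d(\s)$.

In the odd case $K_\s$ is an alternating knot of signature zero. The group $\HFK(Y,\tB,\s;\Z)$ is free and lies on the diagonal $\gr_w=A+d(\s)$, and $CFK^\infty(Y,\tB,\s)$ is the direct sum of one generator and a number of $1\times1$ boxes.
\end{thm}

\noindent The answer is explicit. The link $K_\s$ is read off from any one orientation in $\cO(\s)$ by finding strongly connected components and shortest paths, and $d(\s)$ is given by (\ref{eq:d}). In particular, Roberts' observation holds in general, and holds for the whole complex.

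\begin{cor}\label{cor:main}
For each $\s$, the ranks of the groups $\HFK(Y,\tB,\s,i)$ form a log-concave sequence in $i$. In the odd case, for each rational $r\neq0$ there is an isomorphism of graded $\F[U]$-modules
$$
HF^+(Y_r(\tB))\cong\bigoplus_{\s}HF^+(S^3_r(K_\s))[d(\s)].
$$
\end{cor}

\noindent Section 2 contains the combinatorics. In section 3 we place basepoints in a Heegaard diagram of J. Greene \cite{Gree}, compute gradings, and cancel most of the generators. This settles the odd case, in section 4. The even case needs a further argument, given in section 5, and section 6 has examples. We do not treat the annular quasi-alternating links to which Roberts extends his theorem, nor the finer grading of a two-component link by two Alexander gradings.

\section{Background on orientations of the Tait graph}

\noindent View the diagram on $S^2$, and assume it has a crossing. The axis pierces the sphere in two regions, $p$ and $q$. A simple closed curve is \emph{essential} if it separates $p$ from $q$. Let $\Gamma$ be the Tait graph whose edges run through the crossings as the vertical direction runs through a positive braid generator. Thus the closure of $\sigma_1^k$ has a $k$-cycle as its graph $\Gamma$. Each region is a vertex or a face of $\Gamma$, and the faces are the vertices of the dual graph $\Gamma^*$. The odd case is the one in which exactly one of $p,q$ is a face.

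A \emph{dart} $h$ is an edge with a direction. It has a tail $t(h)$, a face $r(h)$ on its right, a face $l(h)$ on its left, and a reverse $\bar h$. An orientation $O$ chooses a dart $h$ on each edge, and we direct the dual edge from $r(h)$ to $l(h)$. One vertex (or face) \emph{reaches} another if a directed path of $\Gamma$ (or $\Gamma^*$) leads from the first to the second. Two orientations are in the same \emph{reversal class} if they are related by reversing directed cycles of $\Gamma$ and of $\Gamma^*$. These classes were introduced by E. Gioan \cite{Gioa}.

For each edge $e$, exactly one of $e,e^*$ lies on a directed cycle, and reversals do not change which one. Keep that edge and discard the other. The components of what remains of $\Gamma$ and $\Gamma^*$, isolated vertices included, are the \emph{blocks} of the class $\cO$. They are strongly connected. The class is a product over its blocks, since a member is obtained by reversing directed cycles in each block independently.

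Smoothing every crossing along the edge that was kept cuts the sphere into neighborhoods of the blocks. So the blocks form a tree, in which adjacent blocks lie in different graphs. Let
$$
p\in\Omega_0,\ \Omega_1,\ \ldots,\ \Omega_n,\ \Omega_{n+1}\ni q
$$
be the path from $p$ to $q$ in this tree. For faces $f,g$ of an oriented plane graph, let $\dist(f,g)$ be the least number of edges crossed from left to right by a dual path from $f$ to $g$. For $1\le i\le n$, regard $\Omega_i$ as a plane graph, let $g_0\ne g_1$ be its faces containing $p$ and $q$, and define its \emph{width} to be
$$
a_i=\dist(g_0,g_1)+\dist(g_1,g_0).
$$
This is positive because $\Omega_i$ is strongly connected. By Lemma \ref{lem:height} it depends only on $\cO$.

Define $K(\cO)$ to be the boundary of a linear plumbing of $n$ unknotted annuli, of which the $i$th has $a_i$ full twists. The twists are positive (as in the positive Hopf band) if $\Omega_i\subset\Gamma$, and negative if $\Omega_i\subset\Gamma^*$. The signs alternate, so this is the alternating two-bridge link with Conway notation $(2a_1,\ldots,2a_n)$, up to mirroring. It is the unknot when $n=0$. If $p$ and $q$ lie in the same block, let $K(\cO)$ be the two-component unlink. In Theorem \ref{thm:main}, $K_\s=K(\cO(\s))$.

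The next three lemmas are mostly known; see \cite{Gioa,Latt} for the first, \cite{Fels} for the height functions in the second, and \cite{Bern,Yuen} for the third. We prove them in the form we need.

Let $\cF$ be the set of faces of $\Gamma$, and $\Delta$ the Laplacian of $\Gamma^*$ acting on $\mathbb{Q}^{\cF}$. For a vector $u$ with coordinate sum zero put $\|u\|^2=\langle u,\Delta^{-1}u\rangle$, so that
\begin{equation}\label{eq:norm}
\|u-2\Delta H\|^2=\|u\|^2-4\langle u,H\rangle+4\langle H,\Delta H\rangle .
\end{equation}
Call $u$ \emph{short} if it has least norm in $u+2\Delta\Z^{\cF}$, and write $\equiv$ for congruence modulo $2\Delta\Z^{\cF}$. Let $u_O(f)$ be the number of darts of $O$ with $f$ on the right, minus the number with $f$ on the left.

\begin{lemma}\label{lem:short}
Each $u_O$ is short. Two orientations $O,O'$ lie in the same class if and only if $u_O\equiv u_{O'}$.
\end{lemma}

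\pf For integral $H$ put $x_h=H(r(h))-H(l(h))$. Then $\langle u_O,H\rangle=\sum_{h\in O}x_h\le\sum_{h\in O}x_h^2=\langle H,\Delta H\rangle$, so $u_O$ is short. Reversing a dual cycle fixes $u_O$, and reversing a cycle changes it by an element of $2\Delta\Z^\cF$.

Conversely, let $u_{O'}=u_O-2\Delta H$. Both vectors are short, so every $x_h$ is $0$ or $1$. The darts with $x_h=1$ form edge-disjoint directed cycles, and reversing them changes $u_O$ to $u_{O'}$. Two orientations with the same vector differ on edge-disjoint directed dual cycles.\done

\begin{lemma}\label{lem:height}
Let $S$ be a connected oriented plane graph. Call an orientation \emph{allowed} if it is obtained by reversing directed cycles of $S$.
\begin{enumerate}
\item Given a face $g$, there is exactly one allowed orientation in which every face reaches $g$.
\item Given faces $g_0\neq g_1$, there are exactly $\dist(g_0,g_1)+\dist(g_1,g_0)$ ways to choose a cycle $Z$ separating them, and directions on the other edges, so that directing $Z$ gives an allowed orientation and every face reaches $g_0$ or $g_1$ without crossing $Z$.
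\end{enumerate}
\end{lemma}

\pf Consider functions $H$ from the faces to $\frac12\Z$ with $0\le H(r(h))-H(l(h))\le1$ for each dart $h$ of the given orientation. Keep $h$ if this difference is $0$, reverse it if the difference is $1$, and leave the edge undirected otherwise. Up to constants, the integral functions correspond bijectively to the allowed orientations. The constraints say that $H(f)\ge H(g)-\dist(f,g)$ for all $f,g$, and equality holds exactly when $f$ reaches $g$ along the new directions. So in (1) the only solution is $H=-\dist(\cdot,g)$.

In (2), average the functions for the two directions of $Z$. After normalizing, $H(g_0)=0$ and $H(g_1)=t\in\Z+\frac12$. The conditions force
$$
H=\max\big(-\dist(\cdot,g_0),\ t-\dist(\cdot,g_1)\big),\qquad -\dist(g_1,g_0)\le t\le\dist(g_0,g_1).
$$
Conversely, take any $t\in\Z+\frac12$ in this range. The formula defines a function satisfying the constraints. The faces where it is integral all reach $g_0$, and the others all reach $g_1$. Both sets are therefore connected in the dual graph, so the undirected edges form a single cycle $Z$. Rounding $H$ up or down directs $Z$.\done

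\begin{lemma}\label{lem:tree}
Fix a vertex $v_0$ and a face $f_0$ of a connected plane graph. For a spanning tree $T$, let $O(T)$ direct $T$ towards $v_0$ and the dual tree towards $f_0$. Then $T\mapsto O(T)$ is a bijection onto the orientations in which every vertex reaches $v_0$ and every face reaches $f_0$. Each reversal class contains exactly one of these.
\end{lemma}

\pf Two members of a class differ in some block, so some cycle or dual cycle is directed oppositely by the two. In one of them it prevents some face from reaching $f_0$, or some vertex from reaching $v_0$. Hence a class has at most one member of the stated kind. By Lemma \ref{lem:short} and the matrix-tree theorem, there are at most as many classes as trees. It remains to show that $O=O(T)$ determines $T$.

For each $h\in O$, join $t(h)$ to $r(h)$ by an arc through the corner to the right of $h$. Direct this arc away from $t(h)$ if $h\in T$, and away from $r(h)$ otherwise. Every vertex and face except $v_0,f_0$ has exactly one outgoing arc, and these two have none. A second tree inducing $O$ would therefore reverse a directed cycle $Z$ of arcs. This $Z$ is a simple closed curve which meets the graph only at vertices, and at each of them the outgoing edge of $T$ leaves to the left of $Z$. Following $T$, we find that $v_0$ is on the left of $Z$. The second tree would put it on the right.\done

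Call a complete resolution of the diagram \emph{essential} if all its circles are essential. Its complementary regions are two discs and some number $m$ of annuli. The discs are neighborhoods of trees containing $p$ and $q$. The annuli are neighborhoods of subgraphs of $\Gamma$ or $\Gamma^*$ with one cycle each. Direct each tree towards $p$ or $q$, each cycle in either direction, and the remaining edges towards their cycle. The resulting $2^m$ orientations lie in one class. Let $N_m(\cO)$ be the number of essential resolutions with $m$ annuli that give the class $\cO$. The sum of these numbers over all classes counts the cycle-rooted spanning forests of R. Kenyon \cite{Keny}. We need the count in a single class.

\begin{prop}\label{prop:count}
If $p$ and $q$ lie in the same block of $\cO$, then every $N_m(\cO)$ is zero. Otherwise $N_m(\cO)=0$ for $m\not\equiv n\pmod 2$, and for $m\equiv n\pmod 2$
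$$
N_m(\cO)=\sum a_{i_1}a_{i_2}\cdots a_{i_m},
$$
summed over $1\le i_1<\cdots<i_m\le n$ with $i_j\equiv j\pmod 2$.
\end{prop}

\pf The parity statement holds because the regions of a resolution alternate in color, as do the blocks $\Omega_i$.

\step{I} Put $Z_0=p$ and $Z_{m+1}=q$. A \emph{frame} consists of disjoint essential cycles $Z_1,\ldots,Z_m$, listed from $p$ to $q$, and directions on all the other edges, such that
\begin{itemize}
\item $Z_0,\ldots,Z_{m+1}$ lie alternately in $\Gamma$ and $\Gamma^*$;
\item directing the cycles gives a member of $\cO$;
\item using only the directed edges, every vertex and every face reaches some $Z_j$.
\end{itemize}
An essential resolution in $\cO$ gives a frame. Conversely, take a frame and $0\le j\le m$. One of $Z_j,Z_{j+1}$ lies in $\Gamma$. Collapse it, with everything beyond it, to a vertex. Erase the edges of $\Gamma$ that cross the other one or lie beyond it, so that it becomes a face. In the resulting plane graph every vertex reaches the new vertex and every face reaches the new face. By Lemma \ref{lem:tree}, a unique spanning tree induces its orientation. These trees and the cycles give the unique essential resolution with the given frame. So $N_m(\cO)$ counts frames.

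\step{II} For $1\le j\le m$, the cycle $Z_j$ lies in a block. This block is disjoint from $Z_{j-1}$ and $Z_{j+1}$, so it separates $p$ from $q$. This proves the first claim. It also shows that the block is some $\Omega_{i_j}$, with indices as in the statement. Fix these indices, and call $\Omega_0,\Omega_{i_1},\ldots,\Omega_{i_m},\Omega_{n+1}$ the \emph{selected} blocks.

A dual path can move freely inside an unselected block of $\Gamma^*$, and inside a selected one it can reach the corresponding $Z_j$. It passes between blocks of $\Gamma^*$ by crossing a block $S$ of $\Gamma$. The faces of $S$ correspond to the neighbors of $S$ in the tree of blocks. We claim that the reaching condition for faces is equivalent to the following conditions, one for each block $S$ of $\Gamma$.
\begin{enumerate}
\item[(i)] If $S=\Omega_{i_j}$ with $1\le j\le m$, then every face of $S$ reaches, without crossing $Z_j$, the face containing $p$ or the face containing $q$.
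\item[(ii)] Otherwise, every face of $S$ reaches one specified face. If $S$ lies on the path strictly between two consecutive selected blocks, this is the face containing whichever of the two belongs to $\Gamma^*$. If not, it is the face containing all the selected blocks of $\Gamma^*$.
\end{enumerate}
They are necessary because a dual path cannot cross a cycle $Z_j\subset\Gamma$. They are sufficient because they lead any face, block by block, to the path $\Omega_0,\ldots,\Omega_{n+1}$ and then along it to a selected block of $\Gamma^*$.

By Lemma \ref{lem:height} there are $a_{i_j}$ choices in case (i), and one in case (ii). The same argument applies with $\Gamma$ and $\Gamma^*$ exchanged. Since $\cO$ is a product over its blocks, there are $a_{i_1}\cdots a_{i_m}$ frames with the given indices.\done

\section{A Heegaard diagram for $\tB$}

\noindent Exchanging $p$ and $q$ does not affect Theorem \ref{thm:main}. Mirroring $\LL$ exchanges $\Gamma$ with $\Gamma^*$ and dualizes both sides of the theorem. So we may assume that $q$ is a face. Then $p$ is a vertex in the odd case and a face in the even case. Put $\epsilon=0$ in the odd case and $\epsilon=\frac12$ in the even case.

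We use the diagram of \cite[\S3.2]{Gree}. Thicken the checkerboard surface formed by the faces of $\Gamma$ to a handlebody whose boundary $\Sigma$ contains $\LL$. Let $\iota$ be the involution of $\Sigma$ that fixes $\LL$ and exchanges the two sides of the surface. Then $Y$ is the union of two copies of the outside handlebody, glued by $\iota$. For each vertex $v$, let $\alpha_v$ bound the disc in the region $v$, and let $\beta_v=\iota(\alpha_v)$. Because $\LL$ alternates, these curves project to the two diagonals of each band of the checkerboard surface. Lifting this picture gives the following description.

The $\alpha$ curves cut $\Sigma$ into two halves $P^+$ and $P^-$. Each is a copy of $S^2$ with discs about the vertices removed. With the halves suitably named, each dart $h$ gives two arcs:
\begin{itemize}
\item an arc $b_h^-\subset P^-$, which runs along the right side of $h$ from a point $c_h\in\alpha_{t(h)}$ to a point $o_h\in\alpha_{t(\bar h)}$;
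\item an arc $b_h^+\subset P^+$, which runs back along the left side of $h$ from $o_h$ to $c_{h^+}$.
\end{itemize}
Here $h^+$ and $h^-$ are the darts following and preceding $h$ counterclockwise about $t(h)$. The curve $\beta_v$ is the union of the arcs $b_h^\pm$ with $t(h)=v$. The regions are rectangles $R_e^\pm\subset P^\pm$, between the two arcs parallel to an edge $e$, and polygons $f^\pm\subset P^\pm$ with $2\deg f$ sides, for $f\in\cF$. We also write $R_h^\pm$ when $h$ is a dart on $e$. The four quadrants at $c_h$ lie in $r(h)^+$, $r(h)^-$, $R_h^-$ and $R_{h^-}^+$. The map $\iota$ fixes each $c_h$ and exchanges $f^+$ with $f^-$.

In the odd case, $B$ meets the outside handlebody in one trivial arc, which joins $q^+$ to $q^-$ and crosses only the disc of $p$. So we erase $\alpha_p$ and $\beta_p$, and put $w$ in $q^-$ and $z$ in $q^+$. In the even case there are two arcs, which join $p^\pm$ to $q^\pm$ and miss all the discs. We keep all the curves, and take $\mathbf w=\{p^+,q^-\}$ and $\mathbf z=\{q^+,p^-\}$. The periodic domains are then the multiples of $\sum_e(R_e^+-R_e^-)$, so the diagram is admissible.

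Orient $\Sigma$ so that $R_h^-$ is a domain from $\{o_h,o_{\bar h}\}$ to $\{c_h,c_{\bar h}\}$. The diagram then presents $(Y,\tB)$ for every $\LL$, or its mirror for every $\LL$. For the closure of $\sigma_1$, section 5 will give $\delta=-\frac12$. This is the value for the positive Hopf link, which is $\tB$ in that case, so the first alternative holds.

A generator has one point, $c_h$ or $o_h$, on each $\beta_v$. Put $\varphi(v)=h$. We call $\varphi$ the \emph{type} of the generator. Following the darts $\varphi(v)$ produces disjoint cycles, among which we count loops and pairs $\{h,\bar h\}$. The generators of type $\varphi$ are obtained from the \emph{diagonal} generator $\rho_\varphi=\{c_{\varphi(v)}\}$ by \emph{switching} some of these cycles from their $c$ points to their $o$ points. The arcs $b_h^-$ of a cycle $C$ cut $P^-$ into the left and right \emph{sides} of $C$. For $C=\{h,\bar h\}$ the left side is $R_h^-$, and $C$ is inessential.

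\begin{lemma}\label{lem:side}
Let $x$ be a generator in which $C$ is not switched, and let $x'$ result from switching it. The left side of $C$ is a domain of index one from $x'$ to $x$, and the right side is a domain of index one from $x$ to $x'$. In the odd case we exclude the side meeting $\alpha_p$.
\end{lemma}

\pf The directions follow from the convention for $R_h^-$. A side is a polygon with $2|C|$ convex corners and some number $k$ of holes $\alpha_v$. Each hole carries one point common to $x$ and $x'$. By Lipshitz's formula \cite{Lips}, the index is $e+n_x+n_{x'}=(1-k-\frac12|C|)+(\frac12|C|+k)=1$.\done

For $\rho=\rho_\varphi$, let $\kappa(f)$ be the number of $v$ with $r(\varphi(v))=f$. Define
$$
u(\rho)=2\kappa+2-\deg-2M\in\Z^\cF,
$$
where $M=\one_q$ in the odd case and $M=\one_p+\one_q$ in the even case. Its coordinate sum is zero by Euler's formula. The next lemma is modelled on Greene's grading formula for Kauffman states \cite{Gree}.

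\begin{lemma}\label{lem:quad}
Diagonal generators have $A=0$, and any two satisfy
$$
\delta(\rho')-\delta(\rho)=\tfrac14\big(\|u(\rho')\|^2-\|u(\rho)\|^2\big).
$$
If they lie in the same $Spin^c$ structure, then $u(\rho)\equiv u(\rho')$.
\end{lemma}

\pf The map $\iota$ carries $(\Sigma,\alpha,\beta,\mathbf w)$ to $(-\Sigma,\beta,\alpha,\mathbf z)$ and fixes $\rho$. By conjugation invariance, $\gr_w(\rho)=\gr_z(\rho)$.

Let $D$ be a domain from $\rho'$ to $\rho$. Its $\beta$-boundary is, up to sign, a chain $\sum\nu_h(b_h^-+b_h^+)$ running from $\rho$ to $\rho'$, where
$$
\nu_h=D(R_h^-)-D(r(h)^-)=D(l(h)^+)-D(R_h^+).
$$
On each half it follows that $D(l(h)^\pm)-D(r(h)^\pm)=\nu_h-\nu_{\bar h}$. So $D(f^+)-D(f^-)$ does not depend on $f$. In the odd case this difference is zero, as one sees at a face adjacent to $p$. In the even case we make it zero by adding a multiple of $P^+$. Let $H(f)=D(f^\pm)$. The path $b_h^-+b_h^+$ leads from a corner of $r(h)$ to a corner of $l(h)$, so
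$$
\kappa'(f)-\kappa(f)=\sum_{l(h)=f}(\nu_h-\nu_{\bar h})=(\Delta H)(f).
$$
Thus $u(\rho')-u(\rho)=2\Delta H$.

The Euler measure of $D$ is $\langle H,2-\deg\rangle$. The average multiplicity at $c_h$ is $H(r(h))+\frac14(\nu_h-\nu_{h^-})$. On each $\beta_v$, the terms $\nu_h-\nu_{h^-}$ at the points of $\rho$ and of $\rho'$ sum to zero. Hence $\mu(D)=\langle H,\kappa+\kappa'+2-\deg\rangle$. Subtracting the multiplicities at all the basepoints gives
$$
\delta(\rho')-\delta(\rho)=\tfrac12\langle H,u(\rho)+u(\rho')\rangle,
$$
which is the stated formula. For different $Spin^c$ structures, the same linear computation applies to a rational domain. Such a domain computes the grading difference by \cite[\S2.3]{LeeL}.\done

We now consider two complexes: the one counting discs that miss $\mathbf z$, and the one counting discs that miss $\mathbf w\cup\mathbf z$. Call a region \emph{blocked} if it meets $P^+$ or contains one of the basepoints being avoided. In the even case, fix a dart $h_0$ with $r(h_0)=p$, put $v_0=t(h_0)$, and call $R^-_{h_0}$ blocked as well. A side of a cycle is \emph{free} if it meets no blocked region.

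\begin{lemma}\label{lem:cancel}
Each of the two complexes has a filtration whose associated graded complex is a direct sum $\bigoplus_\varphi C(\varphi)$ over types. If some cycle of $\varphi$ has a free side, then $C(\varphi)$ is acyclic. In the odd case this also holds over $\Z$.
\end{lemma}

\pf Weigh a domain by its total multiplicity in the regions meeting $P^+$. In the even case, add the multiplicity at $R_{h_0}^-$ times the number of edges of $\Gamma$. Periodic domains have weight zero, so this defines a filtration. The associated graded differential counts domains that miss the blocked regions. Such a domain has no boundary on any $b_h^+$, so it preserves the type.

Choose a minimal free side $D$, of a cycle $C$. No other cycle of $\varphi$ lies in $D$. Filter $C(\varphi)$ by the total multiplicity outside $D$. The associated graded complex is a sum of complexes with two generators, joined by the single domain $D$. It is enough to show that the count of holomorphic representatives of $D$ is $\pm1$. (Counts of this kind also appear in \cite{Gree}.)

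In the cylindrical setting of \cite{Lips}, a curve with domain $D$ can have $\beta$-boundary in $D$ only on the arcs $b^-_{\varphi(v)}$, for $v$ on $C$ or inside $D$. So we may make the count in a sutured diagram: take a neighborhood of $D$, and close up these arcs and the $\alpha$-sides of the polygon along added bands. This diagram has two generators, and $D$ is the only domain joining them. The darts $\varphi(v)$ inside $D$ form a forest rooted on $C$. If $v$ is a leaf, then $\alpha_v$ meets the $\beta$ curves only at $c_{\varphi(v)}$. Slide the other $\alpha$ curve meeting $\beta_v$ over $\alpha_v$, and destabilize. This fills in the hole $\alpha_v$. Repeating, we arrive at a polygon without holes, whose count is $\pm1$. By the invariance of sutured Floer homology \cite{Juha}, the two-generator complex is acyclic.\done

Call a type \emph{essential} if all its cycles are essential. An essential type is the same as an essential resolution together with a direction on each of its cycles in $\Gamma$. Let $O$ be one of the corresponding orientations. The darts of $O$ with $f$ on their right are the $\kappa(f)$ darts $\varphi(v)$ and, unless $f$ is $p$ or $q$, the dart whose dual leaves $f$. Therefore
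\begin{equation}\label{eq:uO}
u(\rho_\varphi)=u_O .
\end{equation}
In the even case, suppose instead that $\varphi(v_0)=h_0$ and that every cycle missing $v_0$ is essential. Forgetting $\varphi(v_0)$ gives an essential type for the pair of regions $(v_0,q)$, with the same vector $u$. So (\ref{eq:uO}) again holds for some orientation $O$.

\begin{lemma}\label{lem:anchor}
There is a bijection $\s\mapsto\cO(\s)$ with the following property. For $O\in\cO(\s)$, a diagonal generator $\rho$ lies in $\s$ if and only if $u(\rho)\equiv u_O$, and in that case
$$
\delta(\rho)=d(\s)-\epsilon+\tfrac14\big(\|u(\rho)\|^2-\|u_O\|^2\big).
$$
\end{lemma}

\pf Apply Lemma \ref{lem:cancel} to the complex that avoids only $\mathbf z$. In the odd case every cycle has a free side. The surviving types are the spanning trees $T$, directed towards $p$, with one generator each. In the even case every cycle not containing $h_0$ has a free side, because $p^-$ and $R_{h_0}^-$ lie on the same side of it. The surviving types are the spanning trees $T$ directed towards $v_0$, with $h_0$ added. Each has two generators, and by Lemma \ref{lem:side} the diagonal one is lower by $1$.

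There are $|H_1(Y)|$ spanning trees. The homology has rank one (odd case) or two (even case) in each $Spin^c$ structure. So nothing further cancels, each $\s$ receives exactly one tree, and its diagonal generator $\rho_T$ has $\gr_z=d(\s)-\epsilon$. By (\ref{eq:uO}), $u(\rho_T)=u_{O(T)}$. Let $\cO(\s)$ be the class of $O(T)$. This defines a bijection by Lemma \ref{lem:tree}, and the rest follows from Lemmas \ref{lem:short} and \ref{lem:quad}.\done

Lemmas \ref{lem:quad} and \ref{lem:anchor} show that $d(\s)-\frac14\|u_O\|^2$ does not depend on $\s$. By \cite[Theorem 3.4]{Doub}, applied to $-Y$, the correction terms form the same multiset as the numbers $\frac14(\|u_O\|^2-|\cF|+1)$, one for each class. Hence
\begin{equation}\label{eq:d}
d(\s)=\tfrac14\big(\|u_O\|^2-|\cF|+1\big)\qquad\text{for } O\in\cO(\s).
\end{equation}

\section{The odd case}

\noindent We first record two lemmas that serve in both cases. Put
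$$
P_\s(T)=\sum_m N_m(\cO(\s))\,(2+T+T^{-1})^{\lceil m/2\rceil}.
$$

\begin{lemma}\label{lem:model}
If $p$ and $q$ lie in different blocks of $\cO(\s)$, then $\HFK(S^3,K_\s)$ lies in $\delta=-\epsilon$, and its rank in Alexander grading $i$ is the coefficient of $T^i$ in $P_\s$.
\end{lemma}

\pf The plumbing has a bidiagonal Seifert matrix, with entries $\pm a_i$ of alternating sign on the diagonal and $1$'s above it. In the odd case $n$ is even and the signature is $0$. In the even case $n$ is odd and the first band is positive, so the signature is $-1$. Expand the tridiagonal determinant that gives the Conway polynomial. By Proposition \ref{prop:count} the result is $\pm\sum_m(-1)^{\lfloor m/2\rfloor}N_m z^m$. The Euler characteristic of $\HFK$ is therefore $\pm P_\s(-T)$. By \cite{Alte}, the homology of a non-split alternating link lies on the diagonal where $\delta$ is half the signature.\done

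\begin{lemma}\label{lem:thin}
Let $J$ be a null-homologous knot $(\epsilon=0)$ or two-component link $(\epsilon=\frac12)$ in an $L$-space. If $\HFK(J,\s)$ lies in $\delta=d(\s)-\epsilon$, then its graded ranks determine $\CFK(J,\s)$ up to homotopy. For a knot, the complex is the sum of one generator and a number of boxes.
\end{lemma}

\pf For knots this argument is due to I. Petkova \cite{Petk}. Pass to a homotopy equivalent complex with basis $\HFK$. The grading forces $\partial=U\Phi+V\Psi$, so $\HFK$ is a graded module over the exterior algebra on $\Phi$ and $\Psi$. Such a module is a sum of free modules, which are the boxes, and zigzags.

Let $k$ be the number of components of $J$. Each of the specializations $(U,V)=(0,1)$, $(1,0)$ and $(1,1)$ has homology of rank $k$. A box contributes to none of them. A zigzag with an odd number of generators contributes $1$ to each. Any other zigzag contributes $2$ to one of the first two, and $0$ to the third. So there are exactly $k$ zigzags, all odd.

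The two ends of an odd zigzag generate its first two homologies, and their Alexander gradings differ by an even number. Since $\gr_w=\delta+A$ and $\gr_z=\delta-A$, these gradings are $(0,0)$ for a knot. For a link they are $(0,0)$ and $(1,-1)$. This determines the zigzags, and the ranks then determine the boxes.\done

\noindent{\bf Proof of Theorem \ref{thm:main} in the odd case:} Apply Lemma \ref{lem:cancel}, over $\Z$, to the complex that avoids $w$ and $z$. An inessential cycle has a free side, so only essential types survive. By (\ref{eq:uO}) and Lemma \ref{lem:anchor}, those in $\s$ come from the essential resolutions in $\cO(\s)$, and their diagonal generators have $A=0$ and $\delta=d(\s)$.

For an essential cycle, the side containing $q^-$ has index one and contains one $w$ and no $z$. Switching the cycle therefore preserves $\delta$. It changes $A$ by $-1$ if $q$ is on the left of the cycle, and by $+1$ if $q$ is on the right. So all the surviving generators in $\s$ have $\delta=d(\s)$, and there are no further differentials.

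An essential resolution with $m$ annuli has $\lceil m/2\rceil$ cycles in $\Gamma$. Each can be directed in two ways, and switched or not, which gives a factor $(1+T)+(1+T^{-1})$. Thus $\HFK(Y,\tB,\s;\Z)$ is free, with Poincar\'e polynomial $P_\s$. Lemmas \ref{lem:model} and \ref{lem:thin} complete the proof.\done

\section{The even case}

\noindent{\bf Proof of Theorem \ref{thm:main} in the even case:} Here some inessential cycles survive Lemma \ref{lem:cancel}, and we must decide what they contribute.

\step{I} \emph{The homology lies on two diagonals.} Apply Lemma \ref{lem:cancel} to the complex that avoids $\mathbf w\cup\mathbf z$. A surviving type is either essential, or has exactly one inessential cycle, which contains $h_0$. In both cases (\ref{eq:uO}) holds, so the diagonal generator has $\delta=d(\s)-\frac12$. Switching an essential cycle acts on the gradings as in section 4. The inessential cycle has both $p^-$ and $q^-$ on its right, so switching it preserves $A$ and raises $\delta$ by one. Hence
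$$
\HFK(Y,\tB,\s)=H_-(\s)\oplus H_+(\s),\qquad \delta=d(\s)\pm\tfrac12\ \text{ on } H_\pm(\s).
$$
The inessential types contribute nothing to the Euler characteristic, so
\begin{equation}\label{eq:euler}
\sum_i\big(\dim H_-(\s,i)-\dim H_+(\s,i)\big)T^i=P_\s(T).
\end{equation}

\step{II} \emph{The upper diagonal is small.} Let $\widehat C$ be the complex that avoids only $\mathbf w$, filtered by $A$ and reduced so that it has basis $\HFK$. Its homology in $\s$ has rank two, in degrees $d(\s)\pm\frac12$.

Suppose that $H_+=\bigoplus_\s H_+(\s)$ lies in $A=0$. Then the part of $\widehat C$ with $A<0$ lies in degrees at most $d(\s)-\frac32$. So each $y\in H_+$ is a cycle, and each cycle with $A<0$ is a boundary. It follows that $j(y)=[y]$ defines a map $j\colon H_+\to H_*(\widehat C)$, which is natural for filtered chain maps whose associated graded maps preserve $H_+$.

We prove by induction on the number of edges that \emph{$H_+$ lies in $A=0$ and $j$ is injective}. Suppose first that every edge is a loop or a bridge. If $p=q$, then $\tB$ is an unlink in a ball and the claim is clear. If $p\neq q$, then the boundary of $p$ contains an essential loop. Taking $h_0$ on this loop leaves no inessential types in \#I, so $H_+=0$.

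Otherwise, resolve a crossing whose edge is neither a loop nor a bridge. This gives two connected alternating diagrams, with double covers $Y'$ and $Y''$, and $|H_1(Y)|=|H_1(Y')|+|H_1(Y'')|$. The three manifolds are related by surgery on a curve that misses the pre-image of a spanning disc for $B$. As in \cite{Rob1,Rob2}, the surgery exact triangle \cite[\S8]{Knot} gives, for a suitable order, filtered chain maps
$$
\widehat C(Y')\stackrel{f}{\longrightarrow}\widehat C(Y)\stackrel{g}{\longrightarrow}\widehat C(Y'').
$$
Their associated graded maps $f_0,g_0$ on $\HFK$ are exact in the middle. Since the orders of the first homology groups add, $f_*$ is injective and both maps preserve the absolute $\Z/2\Z$-grading \cite{Doub}. In a fixed Alexander grading, the $\Z/2\Z$-grading distinguishes $H_+$ from $H_-$. So
$$
H_+(Y')\longrightarrow H_+(Y)\longrightarrow H_+(Y'')
$$
is exact, and $H_+(Y)$ lies in $A=0$. If $j(y)=0$, then $j(g_0y)=0$, so $g_0y=0$ and $y=f_0y'$ for some $y'$. Then $f_*j(y')=0$, so $y'=0$. This completes the induction. In particular, $\dim H_+(\s)\le1$.

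\step{III} \emph{If $p$ and $q$ lie in different blocks of $\cO(\s)$, then $H_+(\s)=0$.} Suppose that $y\in H_+(\s)$ is non-zero. We use the link Floer complex \cite{Link} with a separate variable for each of the four basepoints, again reduced so that it has basis $\HFK$. The differential and each variable lower $\delta$ by one. So a term of $\partial y$ would be a single variable times an element of $H_+$ with $A=\pm1$. Thus $\partial y=0$.

The basepoints $p^+,q^+$ lie on one component of $\tB$, and $p^-,q^-$ on the other. Keep one variable from each component and set the other two equal to $1$. The resulting complex computes $HF^-(Y)$ in some $Spin^c$ structure, which is $\F[U]$, with both remaining variables acting as $U$. When we keep $\mathbf w$, the class of $y$ is non-zero, because $j(y)\neq0$. So no monomial multiple of $y$ is a boundary in the four-variable complex. By homogeneity for the two Alexander gradings, $y$ also represents a non-zero class when we keep $p^\pm$, and when we keep $q^\pm$.

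Let $\ell_p$ be the Maslov grading for the basepoints $p^\pm$, on the generators in $\s$. Shift it so that the hat homology lies in degrees $0$ and $1$. The generator of $\F[U]$ then has degree $1$, so $\ell_p(y)\le1$. Define $\ell_q$ in the same way, so that $\ell_q(y)\le1$, and put $\ell=\delta-d(\s)+\frac12$. Along a domain, both $\ell_p+\ell_q$ and $2\ell$ change by twice the index minus twice the total multiplicity at the four basepoints. So $\ell_p+\ell_q-2\ell$ is constant on $\s$. Evaluating at $y$ shows that this constant is at most $0$.

On the other hand, Proposition \ref{prop:count} provides an essential type in $\s$. Let $\rho$ be its diagonal generator, so that $\ell(\rho)=0$, and let $C$ be one of its cycles. Put $\xi=2(\one_q-\one_p)$. Apply Lemma \ref{lem:anchor} to the same link with both marked regions equal to $p$. It gives $\ell_p(\rho)\ge0$, with equality only if $u(\rho)+\xi$ is short. Likewise $\ell_q(\rho)\ge0$, with equality only if $u(\rho)-\xi$ is short. Let $H$ be the indicator function of the faces to the right of $C$. By (\ref{eq:uO}),
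$$
\langle u(\rho),H\rangle=|C|=\langle H,\Delta H\rangle,
$$
while $\langle\xi,H\rangle=\pm2$. By (\ref{eq:norm}), one of $u(\rho)\pm\xi$ is not short. So the constant is positive, which is a contradiction.

\step{IV} If $p$ and $q$ lie in different blocks, the theorem now follows from (\ref{eq:euler}) and Lemmas \ref{lem:model} and \ref{lem:thin}. If they lie in the same block, then $P_\s=0$. Since $\HFK$ is non-zero, \#II and (\ref{eq:euler}) show that $H_+(\s)$ and $H_-(\s)$ each have rank one and lie in $A=0$. The homology at $U=V=1$ has rank two, so the differential vanishes. This is the complex of the unlink, shifted by $d(\s)$.\done

\noindent{\bf Proof of Corollary \ref{cor:main}:} The first claim is clear when $K_\s$ is the unlink. Otherwise, Proposition \ref{prop:count} gives
$$
\sum_m N_mx^m=\det\big(x\,\mathrm{diag}(a_1,\ldots,a_n)+E\big),
$$
where $E$ is the skew-symmetric tridiagonal matrix with $1$'s above the diagonal. The roots of this polynomial are purely imaginary. So at a root of $P_\s$ the number $2+T+T^{-1}$ is real and non-positive, and $T$ is real and negative. Newton's inequalities give log-concavity.

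For the second claim, use the mapping cone formula \cite{Rati}, as in \cite[\S3]{Bald}. Its input is $CFK^\infty(Y,\tB,\s)$, together with a graded homotopy equivalence between the quotient complexes $C\{j\ge0\}$ and $C\{i\ge0\}$. Since $Y$ is an $L$-space, this equivalence is unique up to homotopy.\done

\section{Examples}

\noindent{\bf Example 1:} Let $\LL$ be the closure of $\sigma_1^{-2}\sigma_3^{-1}\sigma_2^2\sigma_4\sigma_3^{-1}$, which is Example 4 of \cite{Rob2}. The graph $\Gamma$ has four vertices $p,v,v',x$. Its edges form three digons, $pv$, $vv'$ and $vx$, and a loop at $x$. The digon $vv'$ and the loop are essential. A class is specified by saying which digons are directed cycles.
\begin{center}
\begin{tabular}{l|l|l}
directed digons & widths & $K_\s$\\ \hline
$vv'$ & $(1,1,1,1)$ & $8_{12}$\\
none & $(2,1)$ & $6_1$\\
$vv',vx$ & $(1,2)$ & $6_1$\\
$vx$;\quad $pv$;\quad $pv,vv'$ & $(1,1)$ & $4_1$ (three times)\\
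$pv,vx$;\quad all three & none & unknot (twice)
\end{tabular}
\end{center}
Here knots are named up to mirroring. Their Alexander polynomials are the eight that Roberts obtains by Fox calculus.

\medskip
\noindent{\bf Example 2:} In Example 1, Roberts finds the same eight knots at the leaves of a resolution tree. The leaves do not give the $Spin^c$ summands in general. Let $e_1,e_2,e_3$ be parallel edges. Place the vertex $p$ in the face between $e_1$ and $e_2$, joined by one edge to an endpoint of $e_1$. Let $q$ be the face between $e_1$ and $e_3$. There are three classes. One has $n=0$ and the other two have widths $(1,1)$, so the knots $K_\s$ are the unknot and two copies of $4_1$.

If we resolve $e_1$ first, however, the leaves give $6_1$ and two unknots. The total rank is $11$ either way, but the decompositions differ.

\medskip
\noindent{\bf Example 3:} Let $\LL$ be the closure of $\sigma_1^k$ with $k\ge1$, so that $\Gamma$ is an essential $k$-cycle and we are in the even case. The two cyclic orientations form one class, for which $K_\s$ is the positive Hopf link and $d(\s)=\frac14(k-1)$. In each of the other $k-1$ classes, $p$ and $q$ lie in the same block and $K_\s$ is the unlink. So $\HFK$ has rank $2k+2$, of which the Euler characteristic detects only $4$. Thus the torsion alone does not give the ranks in the even case.

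\end{document}
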